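\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[letterpaper,hmargin=1.35in,vmargin=1.22in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hyphens]{url}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\define}[1]{\textbf{\boldmath{#1}}}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\fib}[2]{\mathsf{fib}_{#1}(#2)}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\trunc}[2]{\Vert #2\Vert_{#1}}
\newcommand{\Prin}{\mathsf{Prin}}
\newcommand{\Tow}{\mathsf{Tow}}
\newcommand{\Ser}{\mathsf{Ser}}
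\newcommand{\Ab}{\mathsf{Ab}}

\begin{document}

\title[A short proof of the characterization of nilpotent types]{A Short Proof of the Characterization of Nilpotent Types in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short constructive proof of Scoccola's theorem that a connected type is nilpotent exactly when its Postnikov tower can be refined to a tower of principal fibrations. We obtain the strong form of the theorem, an equivalence between the two types of structures. The proof applies one elementary lemma about families of sets twice, and it treats the fundamental group and the higher homotopy groups together.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Nilpotency is the condition that lets one study a space one Eilenberg--Mac Lane space at a time, with untwisted coefficients. It is defined algebraically: each homotopy group must have a finite filtration on whose quotients the fundamental group acts trivially. It is used geometrically, by refining the Postnikov tower to a tower of principal fibrations. The passage between these two descriptions underlies the theory of localization of nilpotent spaces \cite{BK,HMR,MP}.

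Scoccola proved that the two descriptions agree in Homotopy Type Theory \cite[Theorem~2.60]{Sco}. More precisely, he showed that for a bundle of Eilenberg--Mac Lane spaces the filtrations and the factorizations form equivalent types \cite[Theorem~2.59 and Proposition~2.43]{Sco}. His results on the cohomology and localization of nilpotent types are built on this characterization.

In this paper we give a shorter proof of the characterization, based on the following observation. A factorization of a bundle is a family of structures on its fibers, and so is a classifying map. Once a point of a fiber is chosen, the structures on that fiber form a set, which can be described by group theory. Since the fibers are connected, the structures on the bundle are then the fixed points of the fundamental group of the total space on this set (Lemma~\ref{lem:descent}). In Section~\ref{sec:nilpotent} we apply this once to classifying maps and once to factorizations, and the characterization follows (Theorems~\ref{thm:bundles} and~\ref{thm:main}). In Section~\ref{sec:other} we check that our statements recover those of \cite{Sco}, and we discuss some variants. In particular, we show that the propositional truncation must be placed in the same way on both sides of the theorem, unless one assumes a choice principle (Proposition~\ref{prop:choice}).

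Earlier proofs build the factorization one stage at a time. Classically, each stage is shown to be principal using the Serre spectral sequence \cite[Lemma~3.4.2]{MP} or the relative Hurewicz theorem. The second method is also used for motivic spaces \cite[Corollary~4.2.4]{AFH}; see \cite[Lemma~A.15]{Mat} for a statement in hypercomplete $\infty$-topoi. Shulman \cite{Shu14} found a type theoretic proof of the criterion for a single bundle to be principal. Scoccola's proof, which is the closest to ours, refines this by classifying bundles with doubly-pointed Eilenberg--Mac Lane spaces. It then transfers bundles along maps of actions, computes the actions of the resulting intermediate maps, and verifies that two inductive constructions are mutually inverse. The fundamental group is handled by a separate argument. None of these steps is needed here. We classify all factorizations at once, principal or not, by a chain of equivalences, and being principal is then a property that can be read off on either side.

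Several of the ingredients are known. The criterion for a single bundle (Proposition~\ref{prop:principal}) is the result of Shulman and Scoccola just mentioned. It is also a form of the classification of banded gerbes \cite{Gir}, \cite[Section~7.2.2]{Lur}, which was developed in type theory by Buchholtz, Christensen, Flaten and Rijke \cite{BCFR} and by W\"arn \cite{War}. Our proof of it is close in spirit to W\"arn's computation of the type of pointed torsors. Lemma~\ref{lem:descent} is a standard fact about covering spaces (cf.~\cite{HH,KECA}), and the use of the fundamental group of the total space comes from the classical notion of nilpotent fibration \cite[Chapter~II]{BK}. What we add is the treatment of whole towers (Proposition~\ref{prop:towers}), and the observation that this one lemma does all the work.

\subsection{Conventions and Background}

Our type theory is that of \cite{UFP}. Excluded middle, choice and Whitehead's principle are not assumed. The base point of a pointed type $Y$ is written $y_0$, and $n \geq 1$ is an integer. Following \cite{Lur}, an \define{$n$-gerbe} is a type that is $(n-1)$-connected and $n$-truncated. The only result from outside \cite{UFP} used in Section~\ref{sec:nilpotent} is the following, which is also the starting point of \cite{Sco}.

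\begin{thm}[{\cite[Theorem~5.1]{BDR}}]\label{thm:EM}
The functor $\pi_n$ is an equivalence from the category of pointed $n$-gerbes and pointed maps to the category of groups if $n=1$, and to the category of abelian groups if $n \geq 2$.
\end{thm}

These categories are univalent, so $\pi_n$ is an equivalence on types of objects as well as on sets of morphisms. In particular, the pointed $n$-gerbes are the Eilenberg--Mac Lane spaces $K(G,n)$.

From \cite{UFP} we use the long exact sequence of a pointed map and the following facts.
\begin{enumerate}
\item[(F1)] Types over $X$ and maps over $X$ are equivalent to families of types and families of maps indexed by $X$. The fibers of a map over $X$ are the fibers of its components \cite[Theorems~4.7.6 and~4.8.3]{UFP}.
\item[(F2)] If $f : Y \to X$ has connected fibers and $S$ is a family of sets over $X$, then restriction $\prod_{x:X} S(x) \to \prod_{y:Y} S(f(y))$ is an equivalence \cite[Lemma~7.5.7]{UFP}.
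\item[(F3)] For each $m$, the $m$-truncated maps and the $m$-connected maps are closed under composition \cite[Theorem~7.1.8 and Lemma~7.5.6]{UFP}.
\end{enumerate}

If $P$ is a family of sets over a pointed type $Y$, then $\pi_1(Y)$ acts on $P(y_0)$ by transport, and we write $P(y_0)^{\pi_1(Y)}$ for the set of fixed points. By path induction, a map $P(y) \to Q(y)$ that is defined for all $y : Y$ is equivariant at $y_0$. This is how we check equivariance throughout.

\section{Nilpotent types}\label{sec:nilpotent}

This section contains the whole proof. In Section~\ref{ssec:bundles} we attach an action to a bundle and prove the lemma on fixed points. In Sections~\ref{ssec:principal} and~\ref{ssec:towers} we use the lemma to classify principal structures and towers. In Section~\ref{ssec:main} we combine the two classifications.

\subsection{Bundles and their actions}\label{ssec:bundles}

\begin{defn}\label{def:bundle}
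An \define{$n$-bundle} is a map $f : Y \to X$ whose fibers are $n$-gerbes. For $y : Y$, the \define{fiber through $y$} is the type $F_y \defeq \fib{f}{f(y)}$, pointed at $(y,\refl)$, and we set
\[
   \pi(f,y) \defeq \pi_n(F_y).
\]
This is a family of groups over $Y$. So, when $Y$ is pointed, $\pi_1(Y)$ acts on $\pi(f,y_0)$ by group automorphisms.
\end{defn}

By (F3), a composite of $n$-bundles is an $n$-bundle. We do not require the groups $\pi(f,y)$ to be abelian when $n=1$. The next lemma supplies all the commutativity we need.

\begin{lem}\label{lem:central}
Let $f : Y \to X$ be an $n$-bundle with $Y$ pointed, and let $N \leq N'$ be invariant normal subgroups of $G \defeq \pi(f,y_0)$. If $\pi_1(Y)$ acts trivially on $N'/N$, then $N'/N$ is central in $G/N$.
\end{lem}
\begin{proof}
For $n \geq 2$ the group $G$ is abelian. For $n=1$, the restriction of $\pi(f,-)$ to $F_{y_0}$ is the family $u \mapsto \pi_1(F_{y_0},u)$, in which transport is conjugation. So every inner automorphism of $G$ is the action of an element of $\pi_1(Y)$.
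\end{proof}

\begin{lem}\label{lem:surjection}
A pointed map $g : K \to K'$ between pointed $n$-gerbes is an $n$-bundle if and only if $\pi_n(g)$ is surjective. The $n$-th homotopy group of its fiber is the kernel of $\pi_n(g)$.
\end{lem}
\begin{proof}
Since $K'$ is connected, it suffices to consider the fiber $F$ over the base point, which is $n$-truncated. The long exact sequence shows that $\pi_j(F)$ is trivial for $j<n-1$, and otherwise reduces to
\[
   1 \to \pi_n(F) \to \pi_n(K) \to \pi_n(K') \to \pi_{n-1}(F) \to 1 .
\]
Both claims follow.
\end{proof}

We now come to the lemma that we will use twice.

\begin{lem}\label{lem:descent}
Let $f : Y \to X$ have connected fibers, with $Y$ pointed and connected. Let $S$ be a family of types over $X$, let $P$ be a family of sets over $Y$, and suppose we have an equivalence $S(f(y)) \simeq P(y)$ for every $y : Y$. Then evaluation at $f(y_0)$ induces an equivalence
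\[
   \prod_{x:X} S(x) \;\simeq\; P(y_0)^{\pi_1(Y)} .
\]
\end{lem}
\begin{proof}
Since $f$ is surjective, every $S(x)$ is a set. By (F2), the left hand side is therefore equivalent to $\prod_{y:Y} P(y)$. The value at $y_0$ of a section of $P$ is a fixed point, and it determines the section because $Y$ is connected. Conversely, let $p_0$ be a fixed point. For each $y : Y$ the type
\[
   \sum_{p : P(y)} \ \prod_{\gamma : y_0 = y} \gamma_*(p_0) = p
\]
is contractible. Indeed, this claim is a mere proposition, so we may take $y$ to be $y_0$, and then the type is equivalent to $\sum_{p} (p_0 = p)$. The centers of contraction give a section of $P$ with value $p_0$ at $y_0$.
\end{proof}

\subsection{Principal fibrations}\label{ssec:principal}

Our first application of Lemma~\ref{lem:descent} is to classifying maps.

\begin{defn}
A \define{principal structure} on an $n$-bundle $g : Z \to W$ consists of a pointed $(n+1)$-gerbe $(B,b)$, a map $c : W \to B$, and an equivalence $Z \simeq \fib{c}{b}$ over $W$. We write $\Prin(g)$ for the type of principal structures. A \define{principal $n$-bundle} is an $n$-bundle with a principal structure.
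\end{defn}

By Theorem~\ref{thm:EM}, to give $(B,b)$ is to give an abelian group $A$, with $B = K(A,n+1)$. Note that this group is part of the structure.

\begin{prop}[cf.~\cite{Shu14,Sco}]\label{prop:principal}
Let $g : Z \to W$ be an $n$-bundle with $Z$ pointed and connected. Then $\Prin(g)$ is a mere proposition, and it holds if and only if $\pi_1(Z)$ acts trivially on $G \defeq \pi(g,z_0)$.
\end{prop}
\begin{proof}
Fix $(B,b)$ and let $A \defeq \pi_{n+1}(B)$. By (F1), the principal structures with this choice of $(B,b)$ are the sections of the family
\[
   S(w) \defeq \sum_{t : B} \bigl(\fib{g}{w} \simeq (t = b)\bigr).
\]
For $z : Z$, with $F_z$ the fiber through $z$, we have
\[
   S(g(z)) \;\simeq\; \sum_{t : B}\ \sum_{p : t = b} \bigl(F_z \simeq_\bullet (t = b,\, p)\bigr)
   \;\simeq\; (F_z \simeq_\bullet \Omega B)
   \;\simeq\; (\pi(g,z) \cong A).
\]
The first equivalence records the image $p$ of the base point, the second contracts $(t,p)$ to $(b,\refl)$, and the third is Theorem~\ref{thm:EM}. By Lemma~\ref{lem:descent}, the sections of $S$ correspond to the isomorphisms $G \cong A$ that are fixed by $\pi_1(Z)$. Since $A$ does not depend on $z$, such an isomorphism is fixed exactly when the action on $G$ is trivial. Summing over $(B,b)$, or equivalently over $A$, we get
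\[
   \Prin(g) \;\simeq\; (\text{the action on $G$ is trivial}) \times \sum_{A : \Ab} (G \cong A).
\]
By univalence, the second factor is the mere proposition that $G$ is abelian. It follows from the first factor, by Lemma~\ref{lem:central}.
\end{proof}

\subsection{Towers of bundles}\label{ssec:towers}

Our second application is to factorizations.

\begin{defn}
A \define{tower} of length $k$ for $f : Y \to X$ is a sequence of $n$-bundles
\[
   Y \simeq Y_0 \xrightarrow{g_0} Y_1 \xrightarrow{g_1} \cdots \xrightarrow{g_{k-1}} Y_k \simeq X,
\]
with specified equivalences at the two ends, together with a homotopy from the composite to $f$. A \define{series} of length $k$ in a group $G$ is a chain
\[
   1 = N_0 \leq N_1 \leq \cdots \leq N_k = G
\]
of normal subgroups of $G$. We write $\Tow_k(f)$ for the type of towers, and $\Ser_k(G)$ for the set of series.
\end{defn}

Given a tower and $y : Y$, we write $y^i$ for the image of $y$ in $Y_i$.

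\begin{prop}\label{prop:towers}
Let $f : Y \to X$ be an $n$-bundle with $Y$ pointed and connected. There is an equivalence
\[
   \Tow_k(f) \;\simeq\; \Ser_k(\pi(f,y_0))^{\pi_1(Y)} .
\]
If the tower $(g_i)$ corresponds to the invariant series $(N_i)$, then there are isomorphisms $N_{i+1}/N_i \cong \pi(g_i,y_0^i)$, equivariant with respect to $\pi_1(Y) \to \pi_1(Y_i)$.
\end{prop}
\begin{proof}
Regard each stage of a tower as a type over $X$. By (F1), we have
\[
   \Tow_k(f) \simeq \prod_{x:X} S(x), \qquad \text{where } S(x) \defeq \Tow_k\bigl(\fib{f}{x} \to \unit\bigr).
\]
Fix $y : Y$. An element of $S(f(y))$ is a tower $F_y \simeq K_0 \to \cdots \to K_k \simeq \unit$. Each $K_i$ is an $n$-gerbe, because $K_i \to \unit$ is a composite of $n$-bundles. For a map out of a pointed type, a point of the codomain together with a proof that the map is pointed ranges over a contractible type. So, proceeding from left to right, we may take all the $K_i$ and all the maps to be pointed without changing the type $S(f(y))$.

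By Theorem~\ref{thm:EM} and Lemma~\ref{lem:surjection}, applying $\pi_n$ now identifies $S(f(y))$ with the type of sequences of surjective homomorphisms
\[
   \pi(f,y) \cong G_0 \twoheadrightarrow G_1 \twoheadrightarrow \cdots \twoheadrightarrow G_k \cong 1 .
\]
By the first isomorphism theorem and univalence, this type is equivalent to $\Ser_k(\pi(f,y))$: we let $N_i(y)$ be the kernel of $\pi(f,y) \to G_i$, and we recover $G_i$ as the quotient by $N_i(y)$. We thus have $S(f(y)) \simeq \Ser_k(\pi(f,y))$ for every $y$, and Lemma~\ref{lem:descent} gives the required equivalence, with $N_i \equiv N_i(y_0)$.

Finally, by (F1), the fiber of $g_i$ through $y^i$ is the fiber of the pointed map $K_i \to K_{i+1}$. So Lemma~\ref{lem:surjection} gives
\[
   \pi(g_i,y^i) \;\cong\; \ker(G_i \to G_{i+1}) \;\cong\; N_{i+1}(y)/N_i(y).
\]
This isomorphism is defined for all $y : Y$, so it is equivariant at $y_0$.
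\end{proof}

\subsection{The characterization}\label{ssec:main}

It remains to see which series correspond to towers of principal bundles. The definitions of nilpotency below are those of \cite{Sco}.

\begin{defn}
Let a group $\Gamma$ act on a group $G$ by automorphisms. A \define{nilpotent structure} on the action is a $\Gamma$-invariant series $(N_i)$ in $G$, of any finite length, such that each $N_{i+1}/N_i$ is central in $G/N_i$ and is acted on trivially by $\Gamma$.
\end{defn}

For the action of $G$ on itself by conjugation, this is just a central series.

\begin{thm}\label{thm:bundles}
Let $f : Y \to X$ be an $n$-bundle with $Y$ pointed and connected. The following types are equivalent, by an equivalence that preserves length:
\begin{enumerate}
\item The type of nilpotent structures on the action of $\pi_1(Y)$ on $\pi(f,y_0)$.
\item The type of factorizations of $f$ as a finite composite of principal $n$-bundles.
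\end{enumerate}
\end{thm}
\begin{proof}
Let $(g_i)$ be a tower and let $(N_i)$ be the corresponding series of Proposition~\ref{prop:towers}. The map $Y \to Y_i$ has connected fibers, so $Y_i$ is connected and $\pi_1(Y) \to \pi_1(Y_i)$ is surjective. By Propositions~\ref{prop:principal} and~\ref{prop:towers}, the type $\Prin(g_i)$ is then equivalent to the mere proposition that $\pi_1(Y)$ acts trivially on $N_{i+1}/N_i$. When this holds, $N_{i+1}/N_i$ is central, by Lemma~\ref{lem:central}. So the equivalence of Proposition~\ref{prop:towers} restricts to an equivalence between (2) and (1) in each length $k$.
\end{proof}

For a pointed type $X$, the group $\pi_1(X)$ acts on $\pi_n(X)$ by transport in the family $x \mapsto \pi_n(X,x)$. For $n=1$ this action is conjugation. We write $p_n : \trunc{n}{X} \to \trunc{n-1}{X}$ for the maps of the Postnikov tower.

\begin{defn}
A \define{nilpotent structure} on a pointed, connected type $X$ assigns to every $n \geq 1$ a nilpotent structure on the action of $\pi_1(X)$ on $\pi_n(X)$. A connected type is \define{nilpotent} if it merely has a base point and a nilpotent structure. A \define{principal refinement} of the Postnikov tower assigns to every $n \geq 1$ a factorization of $p_n$ as a finite composite of principal $n$-bundles.
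\end{defn}

\begin{thm}\label{thm:main}
Let $X$ be a connected type.
\begin{enumerate}
\item For any base point and any $n \geq 1$, the type of nilpotent structures on the action of $\pi_1(X)$ on $\pi_n(X)$ is equivalent to the type of factorizations of $p_n$ as a finite composite of principal $n$-bundles. In particular, one is merely inhabited if and only if the other is.
\item For any base point, the type of nilpotent structures on $X$ is equivalent to the type of principal refinements of its Postnikov tower.
\item The type $X$ is nilpotent if and only if its Postnikov tower merely has a principal refinement.
\end{enumerate}
\end{thm}
\begin{proof}
The map $p_n$ is an $n$-bundle, since it is the $(n-1)$-truncation map of an $n$-type. Its codomain is $(n-1)$-truncated, so the long exact sequence gives isomorphisms
\[
   \pi(p_n,|x|) \cong \pi_n(\trunc{n}{X},|x|) \cong \pi_n(X,x)
\]
for all $x : X$. Together with $\pi_1(\trunc{n}{X}) \cong \pi_1(X)$, they identify the action of Definition~\ref{def:bundle} with the action of $\pi_1(X)$ on $\pi_n(X)$. So (1) is Theorem~\ref{thm:bundles} for $p_n$. Taking the product over $n$ gives (2). Since $X$ merely has a base point, (3) follows by truncating.
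\end{proof}

\section{Other formulations}\label{sec:other}

The proof is now complete, and nothing in this section is used in it. In Section~\ref{ssec:compare} we translate our statements into the language of \cite{Sco}. In Section~\ref{ssec:variants} we record two further consequences of Proposition~\ref{prop:principal}, and in Section~\ref{ssec:choice} we discuss the position of the truncation in Theorem~\ref{thm:main}.

\subsection{Pointed bundles and associated actions}\label{ssec:compare}

There are two differences of presentation between \cite{Sco} and Section~\ref{sec:nilpotent}.

\begin{rmk}\label{rmk:pointed}
In \cite{Sco}, factorizations and principal structures are pointed. This does not change their types, because the extra data comes in contractible pairs. In a tower, the base point of each stage pairs with the proof that the incoming map is pointed, and the pointedness of $Y_k \simeq X$ pairs with that of the homotopy to $f$. In a principal structure, the equivalence over $W$ sends $z_0$ to a path $c(w_0) = b$. Asking that $c$ and the equivalence over $W$ be pointed amounts to giving another such path and an identification of the two. Similarly, a group $G$ together with a pointed equivalence between a given pointed $n$-gerbe and $K(G,n)$ is contractible data, by Theorem~\ref{thm:EM}. So over a connected base, the pointed $K(-,n)$-bundles of \cite{Sco} are our $n$-bundles, with base points added.
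\end{rmk}

\begin{rmk}\label{rmk:action}
Let $A$ be abelian, and let $f : Y \to X$ be a pointed map of connected types whose fibers are merely equivalent to $K(A,n)$. The associated action of \cite[Definition~2.31]{Sco} is the action of $\pi_1(X)$ by transport in the family
\[
   Q(x) \defeq \pi_{n+1}\bigl(\trunc{n+1}{\Sigma\, \fib{f}{x}},\, |\mathsf{N}|\bigr).
\]
That definition rests on the theorem of Licata and Finster that the Freudenthal map $K(A,n) \to \Omega\trunc{n+1}{\Sigma K(A,n)}$ is a pointed equivalence \cite[Theorem~5.4 and its proof]{LF}. The same theorem shows that the Freudenthal map of $F_y$ induces an isomorphism $\pi(f,y) \cong Q(f(y))$ for every $y : Y$. Hence our action is the restriction of the associated action along the surjection $\pi_1(Y) \to \pi_1(X)$. Restriction along a surjection changes neither the invariant subgroups nor the subquotients with trivial action, so the two actions have the same nilpotent structures.
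\end{rmk}

With these remarks, Theorem~\ref{thm:bundles} for bundles with abelian fiber is \cite[Theorem~2.59]{Sco}, and Theorem~\ref{thm:bundles} for $K(G,1) \to \unit$ is \cite[Proposition~2.43]{Sco}. Applied to $p_n$, Remark~\ref{rmk:action} also shows that the two definitions of a nilpotent type agree.

\subsection{Two variants}\label{ssec:variants}

If one only asks for the existence of a factorization, it makes no difference whether its factors are required to have degree $n$.

\begin{prop}
Let $f : Y \to X$ be an $n$-bundle with $Y$ pointed and connected. Any factorization of $f$ as a finite composite of principal $m_i$-bundles $g_i : Y_i \to Y_{i+1}$, with arbitrary $m_i \geq 1$, gives a nilpotent structure on the action of $\pi_1(Y)$ on $\pi(f,y_0)$.
\end{prop}
\begin{proof}
For $y : Y$, let $G_i$ be the $n$-th homotopy group of the fiber of $Y_i \to X$ through $y^i$, and let $N_i \defeq \ker(G_0 \to G_i)$. The $N_i$ form a series, and $N_{i+1}/N_i$ embeds in $\ker(G_i \to G_{i+1})$. By the long exact sequence, this kernel is a quotient of the $n$-th homotopy group of the fiber of $g_i$ through $y^i$. All of this is defined for every $y$, so it is equivariant at $y_0$. The last group vanishes if $m_i \neq n$, and carries the trivial action if $m_i = n$, by Proposition~\ref{prop:principal}. So the action on $N_{i+1}/N_i$ is trivial, and Lemma~\ref{lem:central} gives centrality.
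\end{proof}

We also recover the equivalence between unpointed and doubly-pointed Eilenberg--Mac Lane spaces on which the original proof is based.

\begin{cor}[{cf.~\cite[Theorem~2.25]{Sco}}]
Let $A$ be abelian. The map $(B,t,b) \mapsto (t = b)$ is an equivalence from the doubly-pointed types merely equivalent to $K(A,n+1)$ to the types merely equivalent to $K(A,n)$.
\end{cor}
\begin{proof}
By univalence, the fiber over $K$ is $\Prin(K \to \unit)$; the group in any such principal structure is automatically merely isomorphic to $A$. To prove that this fiber is contractible we may assume that $K$ is $K(A,n)$. Then $\pi_1(K)$ acts trivially on $\pi_n(K)$, and Proposition~\ref{prop:principal} applies.
\end{proof}

\subsection{Truncation and countable choice}\label{ssec:choice}

In Theorem~\ref{thm:main}(1) we truncate separately for each $n$, on both sides. In Theorem~\ref{thm:main}(3) we truncate once for all $n$, on both sides. These are the two forms of \cite[Theorem~2.60]{Sco} that follow from the equivalences of types proven there. Its wording also allows a mixed reading, namely that $X$ is nilpotent if and only if, for each $n$ separately, $p_n$ merely factors into principal bundles. By Theorem~\ref{thm:main}, the forward implication always holds, and the backward one holds under countable choice. We now show that some choice is necessary for it.

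\begin{prop}\label{prop:choice}
Assume that a connected type is nilpotent whenever each $p_n$ merely factors as a finite composite of principal $n$-bundles. Let $P(n,k)$, for $n \geq 2$ and $k : \N$, be mere propositions such that $P(n,k)$ implies $P(n,k+1)$. If for every $n$ there merely exists $k$ with $P(n,k)$, then there merely exists a function $h$ such that $P(n,h(n))$ holds for every $n$.
\end{prop}
\begin{proof}
Let $M_n$ be the quotient of $\Z[t]$ by the ideal generated by those $t^k$ for which $P(n,k)$ holds. Since $t$ is nilpotent in $M_n$, the element $1+t$ is a unit. Let $E$ be the sequential colimit over $m$ of the products $\prod_{n=2}^{m} K(M_n,n)$. Homotopy groups commute with sequential colimits \cite{SDR}, so $E$ is simply connected and $\pi_n(E) \cong M_n$. Multiplication by $1+t$ on each factor induces a pointed automorphism of $E$. Let $X$ be the total space of the family over the circle with this monodromy. Then $\pi_1(X) \cong \Z$, and a generator acts on $\pi_n(X) \cong M_n$ by $1+t$.

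If $P(n,k)$ holds, then $0 = t^k M_n \leq \cdots \leq tM_n \leq M_n$ is a nilpotent structure. By Theorem~\ref{thm:main}(1), each $p_n$ merely factors, so $X$ is nilpotent by assumption.

On the other hand, in any nilpotent structure on $M_n$ we have $tN_{i+1} \leq N_i$. If its length is $k$, it follows that $t^k = 0$ in $M_n$. So $t^k$ is a finite $\Z[t]$-linear combination of powers $t^j$ for which $P(n,j)$ holds. Comparing the coefficients of $t^k$, one of these $j$ is at most $k$, and hence $P(n,k)$ holds. The lengths in a nilpotent structure on $X$ therefore give the function $h$.
\end{proof}

\begin{rmk}
The conclusion of Proposition~\ref{prop:choice} fails in sheaves on $\R^\N$ with the product topology. Take $P(n,k)$ to be the open set $\{x : |x_n| < k\}$. For fixed $n$, these sets cover the space. Since $\R^\N$ is locally connected, a function $h$ defined on a nonempty open set is an ordinary sequence of numbers on some smaller nonempty open set. On that set we would have $|x_n| < h(n)$ for all $n \geq 2$, but a nonempty open set leaves all but finitely many coordinates unbounded. So, granting the interpretation of Homotopy Type Theory in $\infty$-topoi \cite{Shu19}, the mixed reading cannot be proven without an additional axiom.
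\end{rmk}

\section{Conclusions}

We have derived the characterization of nilpotent types from the equivalence between groups and pointed Eilenberg--Mac Lane spaces, together with one lemma about families of sets. Factorizations of a bundle correspond to invariant series, and a factor is principal exactly when the action on the matching quotient is trivial.

Since every step is an equivalence, the two directions of the theorem and the fact that they are mutually inverse are obtained together. Letting the fundamental group of the total space act removes the distinction between $\pi_1$ and the higher homotopy groups, and it also covers bundles with nonabelian fiber over any connected base.

\end{document}
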